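\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmrk}[thrm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Harnack inequality]{A short proof of the subelliptic Aronson--Serrin Harnack inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Harnack inequality, quasilinear parabolic equations, doubling, Poincar\'e inequality, logarithmic Sobolev inequality}

\begin{abstract}
We give a short, self-contained proof of the theorem of Capogna, Citti and Rea that doubling and a weak Poincar\'e inequality imply the Harnack inequality for
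$$\p_t u=-X_i^*A_i(x,t,u,Xu)+B(x,t,u,Xu).$$
Positive and negative powers of the solution are linked by differentiating one weighted mean, whose exponent moves linearly in time through zero. Both pointwise bounds then follow from one truncation estimate. The proof uses no John--Nirenberg or Bombieri--Giusti lemma, no Moser iteration, no expansion of positivity and no Whitney covering.
\end{abstract}
\maketitle

\section{Introduction}

By the work of Grigor'yan \cite{Gri} and Saloff-Coste \cite{SC}, the scale invariant Harnack inequality for the heat equation holds exactly when the underlying space is doubling and supports a Poincar\'e inequality. Capogna, Citti and Rea \cite{CCR} showed that these two hypotheses also suffice for the quasilinear equations
\begin{equation}\label{equation}
\p_t u=-X_i^*A_i(x,t,u,Xu)+B(x,t,u,Xu),
\end{equation}
where $X=(X_1,\dots,X_m)$ are Lipschitz vector fields and $A,B$ have the structure introduced by Aronson and Serrin \cite{AS}. This note gives a simpler proof of their theorem.

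The earlier proofs known to us take one of two routes. Moser's route iterates over positive and negative powers of the solution and estimates its logarithm separately. The logarithmic estimate is then upgraded, either by a parabolic John--Nirenberg lemma \cite{M64,AS,Aimar,CCR} or by the lemma of Bombieri and Giusti \cite{BG,M71}. Lierl \cite{Lierl} carries out Moser's scheme for quasilinear equations on metric spaces. Niebel and Zacher \cite{NZ} have a new Euclidean proof of the logarithmic estimate, and keep the other ingredients. The second route proves a growth lemma, or expansion of positivity, and applies it across scales, starting from a suitably chosen point where the solution is large; see \cite{Gri,KMMP} and the recent paper \cite{EK}.

Our argument works on a single cylinder and has two steps. Let $U$ be the solution plus a suitable constant. Let $\mu$ be the probability measure whose density is proportional to a high power of the distance to the boundary of a ball, and put
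$$M_p(t)=\Big(\int U(x,t)^p\,d\mu(x)\Big)^{1/p}.$$

(a) If $p(t)$ decreases linearly and slowly through zero, then the derivative of $\log M_{p(t)}(t)$ is bounded below by an integrable function of $t$. This one computation replaces both the logarithmic estimate and the lemma that upgrades it.

(b) If $v=U$ or $v=1/U$ is multiplied by a high power of a cut-off function, then the errors due to the cut-off act as one more lower order coefficient. A differential inequality in the truncation level then bounds $v$ by its mean of any order $\e>0$.

Together they give the Harnack inequality in the form
$$\sup_{Q^-}U\overset{\rm(b)}{\le}C\sup_{\text{early }t}M_\e(t)\overset{\rm(a)}{\le}C\inf_{\text{late }t}M_{-\e}(t)\overset{\rm(b)}{\le}C\inf_{Q^+}U .$$
The functional inequalities needed are proved from doubling and Poincar\'e in Section~\ref{prelim}. Beyond the basic calculus of Sobolev functions, no result is quoted.

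\subsection{\bf The Harnack inequality}
Let $\Om\subset\R^n$ be bounded and open, and let $Q=\Om\times(0,T)$. The geometric hypotheses \eqref{D}, \eqref{L}, \eqref{P} and the constants $N,C_G$ are described in Section~\ref{prelim}. The structure conditions \eqref{structure}, \eqref{theta} are in Section~\ref{sec:harnack}.

\begin{thrm}[Harnack inequality]\label{T}
Assume \eqref{D}, \eqref{L}, \eqref{P} on a compact set $K\subset\Om$ for radii less than $R$. Let $u\ge0$ be a weak solution of \eqref{equation} in $Q$, where $A,B$ satisfy \eqref{structure} and \eqref{theta}. Suppose that $0<\rho<20R$, that $B(\bar x,2\rho)\subset K$, and that $B(\bar x,3\rho)\times(\bar t-9\rho^2,\bar t)\subset Q$. Then
$$\esssup_{Q^-}u\le C\essinf_{Q^+}\,(u+\rho^\theta k),$$
where $k=\|f\|+\|g\|+\|h\|$ and
$$Q^-=B(\bar x,\rho)\times(\bar t-8\rho^2,\bar t-7\rho^2),\qquad Q^+=B(\bar x,\rho)\times(\bar t-\rho^2,\bar t).$$
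The constant $C$ depends only on $C_D,C_L,C_P,C_G,N,\theta,a,\bar a$, on the norms of $b,c,d,e$, and on an upper bound for $\rho$.
\end{thrm}

This is \cite[Theorem 1.2]{CCR}. We have made explicit the compact set to which $R$ refers. We have also listed the volume constant $C_G$, which is counted there as part of the doubling data. The maximum principle and the results on Riemannian approximation in \cite{CCR} are separate statements, and we neither use nor reprove them.

\subsection{\bf Sources of the method}
Differentiating a norm with a moving exponent against a logarithmic Sobolev inequality is Gross's method \cite{Gross}. For exponents below one it gives Borell's reverse hypercontractivity \cite{Borell}. The closest precedents for (a) are the heat kernel lower bounds of Bakry and Michel \cite{BM} and the work of Bobkov, Gentil and Ledoux \cite{BGL} on Hamilton--Jacobi equations. At $p=0$ our quantity is the weighted mean of $\log U$ used by Nash \cite{Nash} and Moser \cite{M64}. What we have not found in the literature is the local form of Gross's computation given here, and its use as the bridge in the Harnack inequality for equations with rough coefficients.

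In (b), the high power of a cut-off is borrowed from \cite[Theorem 9.20]{GT}. The differential inequality in the level is the continuous form of De Giorgi's argument found in \cite[Chapter 2]{LU}. In Proposition~\ref{geometry}, part (i) is the usual telescoping of averages \cite{HK}, and the passage to (iii) is of a standard kind \cite{Rothaus}. Weighted Poincar\'e inequalities such as (ii) are usually obtained from Whitney coverings \cite{Jerison,SCS}. We use an absorption argument instead, in the spirit of the Lyapunov method of \cite{BBCG}.

\section{Preliminaries}\label{prelim}

Let $d(\cdot,\cdot)$ be the control distance of $X$, that is, the infimum of the lengths of subunit curves joining two points, and let $B(x,r)$ be its balls. As is customary, the distance is taken to be finite and continuous, so that balls are open. Cutting a subunit curve in two shows that
\begin{equation}\label{cut}
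\text{if $x\in B(\bar x,s)$ and $0<r<s$, then $d(x,y)<r$ for some $y\in B(\bar x,s-r)$.}
\end{equation}
We write $W^{1,2}$ for the space of $\varphi\in L^2(\Om)$ whose weak gradient $X\varphi$ is in $L^2(\Om)$. Since the fields are Lipschitz, the mollifications of a compactly supported element converge to it in $W^{1,2}$ (Friedrichs' lemma, see \cite{FSSC,GN}). Hence the usual product, chain and truncation rules hold.

The hypotheses are that, for $x\in K$, $0<r<R$ and $\varphi\in W^{1,2}$,
\begin{gather}
|B(x,r)|\ge C_D|B(x,2r)|,\tag{D}\label{D}\\
\|Xd(\cdot,x)\|_{L^\infty(K)}\le C_L,\tag{L}\label{L}\\
\int_{B(x,r)}|\varphi-\varphi_{B(x,r)}|^2\,dx\le C_Pr^2\int_{B(x,2r)}|X\varphi|^2\,dx.\tag{P}\label{P}
\end{gather}
Here $\varphi_E$ is the average over $E$, and the gradient in \eqref{L} is the weak one. The homogeneous dimension is a number $N>2$ with $2^{-N}\le C_D$ (see also Remark~\ref{dimension}). By \eqref{D} there is $C_G>0$ such that $|B(\bar x,r)|\ge C_Gr^N$ for $0<r<R$.

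Throughout, $C\geq 1$ denotes constants with the dependence stated in Theorem~\ref{T}. The number $\theta\in(0,1)$ is that of \eqref{theta}, and
$$\sigma=1+\theta/N,\qquad r_0=1/100 .$$

We replace $X$ by $\rho X$, the distance by $d(\cdot,\cdot)/\rho$, and $dx$ by $dx/|B(\bar x,r_0\rho)|$. In these units write $B_r=B(\bar x,r)$. Then $|B_{r_0}|=1$. Since $\rho<20R$, the three hypotheses hold with the same constants for centres in $B_2$ and radii at most $5r_0$.

By \eqref{cut}, any $x\in B_2$ is joined to $\bar x$ within $B_2$ by $200$ steps shorter than $r_0$. So \eqref{D} gives $|B(x,r_0)|\ge C_D^{200}$, and then
\begin{equation}\label{volume}
|B(x,r)|\ge r^N/C\qquad(x\in B_2,\ 0<r\le r_0).
\end{equation}

For $E\subset B_2$ and $r\le r_0$, an \emph{$r$-net} of $E$ is the family of balls $D_i=B(x_i,r)$ centred at the points of a maximal $r$-separated subset of $E$. These balls cover $E$. The balls $\frac12D_i$ are disjoint, so the family is finite by \eqref{volume}. No point lies in more than $C_D^{-4}$ of the balls $2D_i$. Indeed, if $2D_i$ meets $2D_j$ then $\frac12D_i\subset8D_j$, and we apply \eqref{D} four times to the $\frac12D_j$ of least measure.

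Our weight and the associated energy are
$$\eta=\big(1-\tfrac23d(\cdot,\bar x)\big)_+,\qquad Z=\int\eta^\ell dx,\qquad d\mu=\frac{\eta^\ell dx}{Z},\qquad \E(\varphi)=\int|X\varphi|^2d\mu ,$$
with $\ell$ fixed in part (ii) below. Note that $|X\eta|\le C_L$, that $\eta\ge\frac13$ on $B_1$, and that $\{\eta>s\}=B_{3(1-s)/2}$ for $0\le s<1$.

\begin{prop}\label{geometry}
Let $\phi,\varphi\in W^{1,2}$, with $\phi=0$ outside $B_2$.
\begin{itemize}
\item[(i)] \textup{(Gagliardo--Nirenberg)} If $s\ge2$ and $\vartheta=N(\frac12-\frac1s)\le1-\frac\theta2$, then
$$\|\phi\|_s\le C\|\phi\|_2^{1-\vartheta}\big(\|\phi\|_2+\|X\phi\|_2\big)^\vartheta .$$
\item[(ii)] \textup{(Hardy--Poincar\'e)} There is $\ell=\ell(C_D)\ge4$ such that $1/C\le Z\le\int\eta^{\ell-2}dx\le C$ and
$$\int|\varphi-\varphi_{B_{r_0}}|^2\eta^{-2}\,d\mu\le C\E(\varphi).$$
\item[(iii)] \textup{(Logarithmic Sobolev)} If $\varphi\ge0$ and $\int\varphi^2d\mu=1$, then
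$$\int(\varphi-1)^2\eta^{-2}\,d\mu\le C\E(\varphi),\qquad\int\varphi^2\log\varphi^2\,d\mu\le C\E(\varphi).$$
\end{itemize}
\end{prop}

\begin{proof}
(i) For $r\le r_0$ take an $r$-net of $B_2$ and partition $B_2$ into sets $E_i\subset D_i$. Put $\phi_r=\sum_i\phi_{D_i}\mathbf 1_{E_i}$. Bounded overlap, \eqref{P} and \eqref{volume} give
$$\|\phi-\phi_r\|_2\le Cr\|X\phi\|_2,\qquad\|\phi_r\|_2+r^{N/2}\|\phi_r\|_\infty\le C\|\phi\|_2 .$$
A ball of the $r/2$-net that meets $D_i$ lies in $2D_i$. Comparing both averages with $\phi_{2D_i}$, by \eqref{P} and \eqref{volume}, we get $\|\phi_r-\phi_{r/2}\|_\infty\le Cr^{1-N/2}\|X\phi\|_2$. Interpolation between $L^2$ and $L^\infty$ yields
$$\|\phi_r\|_s\le Cr^{-\vartheta}\|\phi\|_2,\qquad\|\phi_r-\phi_{r/2}\|_s\le Cr^{1-\vartheta}\|X\phi\|_2 .$$
Summing over $r,r/2,r/4,\dots$ gives $\|\phi\|_s\le Cr^{-\vartheta}(\|\phi\|_2+r\|X\phi\|_2)$. Now choose $r=r_0\|\phi\|_2/(\|\phi\|_2+\|X\phi\|_2)$.

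(ii) Let $I(s)=\int_{\{\eta>s\}}\varphi^2dx$ and $\omega=1+r_0/6$. We claim that, for $0<s<1$,
\begin{equation}\label{inward}
I(s)\le C_0I(\omega s)+Cs^2\int_{\{\eta>s/2\}}|X\varphi|^2dx+\int_{B_{r_0}}\varphi^2dx,\qquad C_0=C_0(C_D).
\end{equation}
If $s>1-r_0/2$ this is clear, since $\{\eta>s\}\subset B_{r_0}$. Otherwise take an $r$-net of $\{\eta>s\}$ with $r=r_0s$. By \eqref{cut} there are points $y_i$ with $d(x_i,y_i)<r/2$ and $d(\bar x,y_i)<\frac32(1-s)-r/2$. The ball $D_i'=B(y_i,r/4)$ lies in $D_i\cap\{\eta>\omega s\}$, and $|D_i|\le C_D^{-3}|D_i'|$. Therefore
\begin{align*}
\int_{D_i}\varphi^2&=|D_i|\,\varphi_{D_i}^2+\int_{D_i}|\varphi-\varphi_{D_i}|^2\\
&\le2C_D^{-3}\int_{D_i'}\varphi^2+C\int_{D_i}|\varphi-\varphi_{D_i}|^2
\le2C_D^{-3}\int_{D_i'}\varphi^2+Cr^2\int_{2D_i}|X\varphi|^2 .
\end{align*}
Since $2D_i\subset\{\eta>s/2\}$, summing over $i$ proves \eqref{inward}.

Fix $\ell\ge4$ with $C_0\omega^{2-\ell}\le\frac12$, and integrate \eqref{inward} against $(\ell-2)s^{\ell-3}ds$ over $(0,1)$. The left side becomes $\int\varphi^2\eta^{\ell-2}dx$. The first term on the right becomes $C_0\omega^{2-\ell}$ times the same finite quantity, and is absorbed. Thus
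$$\int\varphi^2\eta^{\ell-2}dx\le C\int|X\varphi|^2\eta^\ell dx+2\int_{B_{r_0}}\varphi^2dx .$$
Taking $\varphi=1$ gives the upper bound for $\int\eta^{\ell-2}dx$, while $Z\ge3^{-\ell}|B_{r_0}|$. Replacing $\varphi$ by $\varphi-\varphi_{B_{r_0}}$ and using \eqref{P} on $B_{r_0}$ gives the stated inequality.

(iii) The triangle inequality in $L^2(\mu)$ gives $|\varphi_{B_{r_0}}-1|\le\|\varphi-\varphi_{B_{r_0}}\|_{L^2(\mu)}$. So the first estimate follows from (ii).

For the second, put $\psi=\varphi-1$ and $\phi=\eta^{\ell/2}\psi$. Then $\|\phi\|_2\le C$, and the first estimate gives $\|\phi\|_2^2+\|X\phi\|_2^2\le C\E(\varphi)$. By (i) with $s=2\sigma$, for which $\sigma\vartheta=\theta/2<1$,
$$\int|\phi|^{2\sigma}dx\le C\|\phi\|_2^{2\sigma-2}\big(\|\phi\|_2^2+\|X\phi\|_2^2\big)\le C\E(\varphi).$$
Let $\delta=\min\{\sigma-1,2/\ell\}$. The function $y^2\log y^2-y^2+1$ vanishes to second order at $y=1$, so it is at most $C(y-1)^2(1+|y-1|^\delta)$ for $y\ge0$. Moreover, where $\eta>0$,
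$$|\psi|^\delta=|\phi|^\delta\eta^{-\ell\delta/2}\le|\phi|^{2\delta}+\eta^{-\ell\delta}\le|\phi|^{2\sigma-2}+2\eta^{-2}.$$
Since $\int(\varphi^2-1)\,d\mu=0$, we conclude that
\[\int\varphi^2\log\varphi^2d\mu\le C\int\psi^2\eta^{-2}d\mu+C\int|\phi|^{2\sigma}dx\le C\E(\varphi).\qedhere\]
\end{proof}

\section{Pointwise bounds and Harnack inequality}\label{sec:harnack}

Let $\|\cdot\|_{p,q}$ be the norm of $L^{p,q}=L^q_t(L^p_x)$. The structure conditions are
\begin{equation}\label{structure}
\begin{aligned}
A(x,t,u,\xi)\cdot\xi&\ge a|\xi|^2-b^2u^2-f^2,\\
|A(x,t,u,\xi)|&\le\bar a|\xi|+e|u|+h,\\
|B(x,t,u,\xi)|&\le c|\xi|+d|u|+g.
\end{aligned}
\end{equation}
Here $a,\bar a>0$ are constants. The nonnegative functions $b,c,e,f,h\in L^{p,q}(Q)$ and $d,g\in L^{\alpha,\beta}(Q)$ are normed in these spaces, and for some $\theta\in(0,1)$
\begin{equation}\label{theta}
\frac N{2p}+\frac1q\le\frac{1-\theta}2,\qquad\frac N{2\alpha}+\frac1\beta\le1-\theta .
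\end{equation}
A weak solution is a function $u\in L^{2,\infty}(Q)$ with $Xu\in L^{2,2}(Q)$ such that
\begin{equation}\label{weak}
\iint\big(-u\,\p_t\phi+\A\cdot X\phi-\B\phi\big)\,dx\,dt=0\qquad\text{for all }\phi\in C_0^\infty(Q),
\end{equation}
where $\A=A(x,t,u,Xu)$ and $\B=B(x,t,u,Xu)$.

We complete the change of units of Section~\ref{prelim} by taking $9+(t-\bar t)/\rho^2$ as the new time. Then $Q^-=B_1\times(1,2)$ and $Q^+=B_1\times(8,9)$. The functions $\A,b,c,e,f,h$ are multiplied by $\rho$, and $\B,d,g$ by $\rho^2$. The $L^{p,q}$ norm is multiplied by at most $C\rho^{-N/p-2/q}$, and similarly for $L^{\alpha,\beta}$. By \eqref{theta}, the new norm of each of the seven coefficients is at most $C\rho^\theta$ times the old one.

Fix any $\kappa>\rho^\theta k$. In terms of the new coefficients put
$$U=u+\kappa,\qquad F^2=\Big(b+c+e+\frac{f+h}\kappa\Big)^2+\Big(d+\frac g\kappa\Big),\qquad F\ge0 .$$
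Then $U\ge\kappa$ satisfies \eqref{weak}, and
\begin{equation}\label{hom}
\A\cdot XU\ge a|XU|^2-F^2U^2,\quad|\A|\le\bar a|XU|+FU,\quad|\B|\le F|XU|+F^2U .
\end{equation}
Call a function $V$ on $B_2\times(0,9)$ \emph{admissible} if it is a sum of at most three functions $V_j\ge0$ with
$$\|V_j\|_{p_j,q_j}\le C,\qquad\frac N{2p_j}+\frac1{q_j}\le1-\theta .$$
Thus $F^2$ is admissible, with exponents $(p/2,q/2)$ and $(\alpha,\beta)$ and with bounds independent of $\kappa$. Only this fact and \eqref{hom} are used from now on, and the letters $p,q,h$ are free for other purposes. We write
$$\|\phi\|_*^2=\esssup_t\|\phi(t)\|_2^2+\int\|X\phi(t)\|_2^2\,dt .$$

\begin{lemma}\label{potential}
Let $V$ be admissible and $\chi\in\{1,\sigma\}$. There is $\gamma\ge0$ with $\int_0^9\gamma\,dt\le C$ such that, for a.e.\ $t$ and all $\phi\in W^{1,2}$ vanishing outside $B_2$,
\begin{equation}\label{slice}
\int V(x,t)|\phi|^{2\chi}dx\le C\|\phi\|_2^{2\chi-2}\big(\|X\phi\|_2^2+\gamma(t)\|\phi\|_2^2\big).
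\end{equation}
Consequently, for functions $\phi(x,t)$ vanishing outside $B_2\times(0,9)$,
\begin{equation}\label{trace}
\iint V|\phi|^{2\chi}dx\,dt\le C\|\phi\|_*^{2\chi}.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to treat one summand, with exponents $(p,q)$. Use H\"older's inequality and Proposition~\ref{geometry}(i) with $s=2\chi p/(p-1)$. This is allowed because
$$\vartheta\le\tau:=\chi\vartheta=\frac N2(\chi-1)+\frac N{2p}\le1-\frac1q-\frac\theta2 .$$
The left side of \eqref{slice} is then at most $C\|V(t)\|_p\|\phi\|_2^{2\chi-2\tau}(\|\phi\|_2^2+\|X\phi\|_2^2)^\tau$. Young's inequality gives \eqref{slice} with $\gamma=1+\|V(t)\|_p^{1/(1-\tau)}$. Finally $\int\gamma\le C$, because $1/(1-\tau)\le\min\{q,2/\theta\}$.
\end{proof}

The next lemma is the usual justification, by Steklov averages, of test functions that depend on the solution.

\begin{lemma}\label{chain}
Let $J\subset(0,9)$ be an open interval. Let $G(x,t,s)$, defined for $t\in J$ and $s\ge\kappa$, be measurable in $x$, of class $C^1$ in $(t,s)$, and zero for $x\notin B_{3/2}$. Suppose that, for some $\Gamma<\infty$, we have $|G|+|G_t|\le\Gamma s^2$, and that for each $\varphi\in W^{1,2}$ with $\varphi\ge\kappa$ the function $\psi=G_s(\cdot,t,\varphi)$ is in $W^{1,2}$ and satisfies $|\psi|\le\Gamma\varphi$, $|X\psi|\le\Gamma(\varphi+|X\varphi|)$.

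Then $\int G\,dx$, evaluated at $s=U$, agrees a.e.\ with an absolutely continuous function on $J$, and
$$\frac d{dt}\int G\,dx=\int\big(G_t-\A\cdot X[G_s]+\B G_s\big)\,dx .$$
\end{lemma}

\begin{proof}
Apply \eqref{trace} to $U\min\{1,(8-4d(\cdot,\bar x))_+\}$. This shows that $FU\in L^2$ on $B_{7/4}\times J$. On this set, by \eqref{hom}, $\A\in L^2$ and $\B=F\mathcal H$ with $\mathcal H\in L^2$. By mollification and \eqref{trace}, \eqref{weak} extends to all $\phi$ with $\phi,\p_t\phi,X\phi\in L^2$ that vanish for $x\notin B_{3/2}$ and for $t$ outside a compact subset of $J$.

For $\omega\in C_0^\infty(J)$ and small $h>0$ put
$$U_h=\frac1h\int_t^{t+h}U\,dt',\qquad\phi^h=\frac1h\int_{t-h}^t\omega(t')\,G_s(x,t',U_h(x,t'))\,dt' .$$
Testing with $\phi^h$ and moving the average onto $U$ gives
$$-\iint(\omega'G+\omega G_t)(x,t,U_h)=\iint\big(-\A\cdot X\phi^h+\mathcal HF\phi^h\big).$$
As $h\to0$, we have $U_h\to U$ and $\phi^h\to\phi:=\omega G_s(x,t,U)$ in $L^2$, while $\|\phi^h\|_*$ stays bounded. By \eqref{trace}, $F\phi^h$ is bounded in $L^2$. Hence $X\phi^h\rightharpoonup X\phi$ and $F\phi^h\rightharpoonup F\phi$ weakly in $L^2$. The limit is the asserted identity in the sense of distributions, and its right side belongs to $L^1(J)$.
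\end{proof}

Since $U\ge\kappa>0$, the two functions $G$ used below satisfy these hypotheses. The value of $\Gamma$ enters no estimate.

\subsection{Proof of the pointwise bounds}
One argument bounds both $U$ and $1/U$.

\begin{lemma}\label{sup}
Let $0<\e\le1$ and $\tau\in\{0,7\}$, and let $v=U^\iota$ with $\iota=\pm1$. Then
$$\esssup_{B_1\times(\tau+1,\tau+2)}v\le C\esssup_{\tau<t<\tau+2}\Big(\int v^\e\,d\mu\Big)^{1/\e}.$$
In this lemma and its proof, $C$ may also depend on $\e$.
\end{lemma}

\begin{proof}
Multiplying $U,\A,\B$ by a positive constant preserves \eqref{weak} and \eqref{hom}. So we may assume that the supremum on the right, which is finite and positive, equals $1$. We work in the time interval $J=(\tau,\tau+2)$ and put
$$\zeta=\tfrac12(t-\tau)\eta,\qquad p_0=\frac N{2(1-\theta)},\qquad L=\frac{\ell+2p_0}\e,\qquad z=\zeta^Lv .$$
Since $\zeta\ge\frac16$ on $B_1\times(\tau+1,\tau+2)$, it suffices to show that $z\le C$.

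\emph{Step 1: the cut-off error is admissible.} Where $\zeta>0$ we have $z^\e\zeta^{-2p_0}\le\eta^\ell v^\e$. So for a.e.\ $t\in J$ and all $\lambda\ge1$,
$$|\{z(\cdot,t)>\lambda\}|\le\int_{\{z(\cdot,t)>\lambda\}}\zeta^{-2p_0}dx\le C\lambda^{-\e}.$$
Hence $V=(F^2+\zeta^{-2})\mathbf 1_{\{z>1\}}$, extended by zero outside $J$, is admissible. The new summand has exponents $(p_0,\infty)$. Let $d\nu=V\,dx\,dt$. Admissible exponents satisfy $1-1/p_j\ge\theta$, so H\"older's inequality in $x$ gives
\begin{equation}\label{tail}
y(\lambda):=\nu\{z>\lambda\}\le C\lambda^{-\e\theta}\qquad(\lambda\ge1).
\end{equation}

\emph{Step 2: the energy estimate.} For $\lambda\ge1$ let $w=(z-\lambda)_+$, and note that $\|w\|_*<\infty$. Apply Lemma~\ref{chain} to $G=\frac12(\zeta^Ls^\iota-\lambda)_+^2$. At $s=U$ we have $G_s=\iota wz/U$. On $\{z>\lambda\}$,
\begin{align*}
Xw&=z\Big(\iota X\log U+L\frac{X\zeta}\zeta\Big),\\
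X[G_s]&=\frac zU\Big(\big(z+(1-\iota)w\big)X\log U+\iota L(z+w)\frac{X\zeta}\zeta\Big),
\end{align*}
and both vanish a.e.\ elsewhere. Here $0\le w\le z$, so the coefficient $z+(1-\iota)w$ lies between $z$ and $3z$ for either sign. Also $|G_t|\le Cz^2/\zeta$. By \eqref{hom} and Young's inequality, on $\{z>\lambda\}$,
$$G_t-\A\cdot X[G_s]+\B G_s\le-\frac a2z^2|X\log U|^2+Cz^2V\le-\frac a4|Xw|^2+Cz^2V .$$
Since $\|w(t)\|_2\to0$ as $t\downarrow\tau$, integration gives $\|w\|_*^2\le C\int_{\{z>\lambda\}}z^2d\nu$.

\emph{Step 3: a differential inequality in the level.} Use \eqref{trace}, then $z=w+\lambda$ on $\{z>\lambda\}$, and then H\"older's inequality:
$$\|w\|_{L^{2\sigma}(\nu)}^2\le C\|w\|_*^2\le Cy(\lambda)^{1-1/\sigma}\|w\|_{L^{2\sigma}(\nu)}^2+C\lambda^2y(\lambda).$$
By \eqref{tail} there is $\lambda_0\le C$ such that the first term on the right can be absorbed for $\lambda\ge\lambda_0$. For such $\lambda$, H\"older's inequality gives
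$$Y(\lambda):=\int w\,d\nu\le C\lambda\,y(\lambda)^{\frac32-\frac1{2\sigma}}=C\lambda\,y(\lambda)^{\frac1{1-\delta}},\qquad\delta=\frac{\sigma-1}{3\sigma-1}\in(0,1).$$
On the other hand $Y(\lambda)=\int_\lambda^\infty y$, so $Y'=-y$ a.e. As long as $Y>0$, therefore,
$$(Y^\delta)'=-\delta\,Y^{\delta-1}y\le-\lambda^{\delta-1}/C .$$
We have $Y(\lambda_0)\le C$, and $\lambda^{\delta-1}$ is not integrable at infinity. Hence $Y(\lambda_1)=0$ for some $\lambda_1\le C$. Since $V\ge1$ on $\{z>1\}$, this means that $z\le\lambda_1$ a.e.
\end{proof}

\subsection{Proof of the Harnack inequality}
It remains to pass from a positive to a negative exponent. Recall that $M_p(t)=(\int U^p\,d\mu)^{1/p}$.

\begin{lemma}\label{bridge}
There is $\e\in[1/C,1/10]$ such that, with $p(t)=\e(5-t)$,
$$M_{p(t_1)}(t_1)\le CM_{p(t_2)}(t_2)\qquad\text{for a.e.\ }0<t_1<t_2<9 .$$
\end{lemma}

\begin{proof}
Let $0<\e\le1/10$, so that $|p|\le5\e\le\frac12$. The constants below do not depend on $\e$. Put
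$$S(t)=\int U^p\,d\mu,\qquad\Lambda(t)=\log M_{p(t)}(t)=\frac{\log S}p .$$

We first check that $\Lambda$ is absolutely continuous, also across $t=5$, where $p=0$. Lemma~\ref{chain} applies to $G=Z^{-1}\eta^\ell\int_1^sr^{p-1}dr$. So $H=\int G\,dx$ is absolutely continuous on $(0,9)$, and $S=1+pH$. Since $U\ge\kappa$ and $U\in L^{2,\infty}$, the function $S$ is bounded away from zero. Now $\Lambda=p^{-1}\log(1+pH)=\int_0^H(1+pr)^{-1}dr$ is a smooth function of $(p,H)$ in the region $1+pH>0$, and the claim follows.

Let
$$\varphi=\frac{U^{p/2}}{\sqrt S},\qquad\D=\int\varphi^2|X\log U|^2\,d\mu,\qquad\text{so that}\quad\int\varphi^2d\mu=1,\quad\E(\varphi)=\frac{p^2}4\D .$$
Lemma~\ref{chain} gives
$$S'=p'\int U^p\log U\,d\mu+p\int U^p\,\mathcal R\,d\mu,\qquad\mathcal R=(1-p)\frac{\A\cdot XU}{U^2}-\ell\frac{\A\cdot X\eta}{U\eta}+\frac\B U .$$
Since $\log\varphi^2=p\log U-\log S$ and $p'=-\e$, we obtain for a.e.\ $t$
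\begin{equation}\label{derivative}
\Lambda'=-\frac\e{p^2}\int\varphi^2\log\varphi^2\,d\mu+\int\varphi^2\,\mathcal R\,d\mu .
\end{equation}

By Proposition~\ref{geometry}(iii), the first term is at least $-C\e\D$: the factor $p^2$ in $\E(\varphi)$ cancels the singularity at $p=0$. For the second term, \eqref{hom} and $\frac12\le1-p\le\frac32$ give
$$\mathcal R\ge\frac a4|X\log U|^2-C(F^2+\eta^{-2}).$$
By Proposition~\ref{geometry}(ii) and (iii), $\int\varphi^2\eta^{-2}d\mu\le C(1+\E(\varphi))$. It follows that $\phi=\eta^{\ell/2}\varphi$ satisfies $\|\phi\|_2^2\le C$ and $\|X\phi\|_2^2\le C(1+\E(\varphi))$. So \eqref{slice}, with $V=F^2$ and $\chi=1$, yields
$$\int\varphi^2(F^2+\eta^{-2})\,d\mu\le C\big(1+\gamma(t)+\E(\varphi)\big).$$
As $\E(\varphi)\le\e\D$, inserting these bounds in \eqref{derivative} gives
$$\Lambda'\ge\Big(\frac a4-C\e\Big)\D-C(1+\gamma).$$
Choose $\e$ so that the coefficient of $\D$ is nonnegative, and integrate from $t_1$ to $t_2$.
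\end{proof}

\begin{proof}[Proof of Theorem~\ref{T}]
Take $\e$ from Lemma~\ref{bridge}. We have $p\ge\e$ on $(0,2)$ and $p\le-\e$ on $(7,9)$. By Jensen's inequality $M_p(t)$ is nondecreasing in $p$, so $M_\e(t_1)\le CM_{-\e}(t_2)$ for a.e.\ $t_1\in(0,2)$ and $t_2\in(7,9)$. Apply Lemma~\ref{sup} to $U$ with $\tau=0$, and to $1/U$ with $\tau=7$:
$$\esssup_{Q^-}U\le C\esssup_{0<t<2}M_\e(t)\le C\essinf_{7<t<9}M_{-\e}(t)\le C\essinf_{Q^+}U .$$
Here $U=u+\kappa$ and $C$ does not depend on $\kappa$. Let $\kappa\downarrow\rho^\theta k$.
\end{proof}

\begin{rmrk}\label{dimension}
The condition $2^{-N}\le C_D$ served only to produce $C_G$ and \eqref{volume}. Suppose instead that $N>2$ is any exponent for which $|B(x,r)|\ge C_Gr^N$ when $x\in K$ and $r<R$. Then \eqref{volume} still holds, with a constant depending also on the ratio $|B(\bar x,r_0\rho)|/\rho^N\le|\Om|/\rho^N$ in the original units. The rest of the proof is unchanged, so Theorem~\ref{T} holds for this $N$ with that additional dependence.
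\end{rmrk}

\end{document}
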